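\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[a4paper]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\fe}{\mathfrak{e}}

\title[Short proofs of ergodic theorems for quantum walks]{Short proofs of the ergodic theorems for continuous-time quantum walks on crystal lattices and the torus}
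\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Boutet de Monvel and Sabri showed that a continuous-time quantum walk launched from a point equidistributes on average, both on large boxes of a crystal lattice and on the flat torus. We give short, self-contained proofs of these theorems. On graphs, the time average of a plane wave is a conserved quantity, and a layer-by-layer recursion shows that such quantities are scarce. This verifies the Floquet hypothesis for every periodic potential on $\Z^d$ and on the triangular lattice, with no use of Bloch varieties. On the torus, Galilean invariance reduces the problem to the overlap of the initial state with its own translates. Fubini's theorem then finishes the proof, with a better error term.
\end{abstract}

\maketitle

\section{Introduction}

By the Kronecker--Weyl theorem, a line $x_0+ty_0$ equidistributes on $\T^d=\R^d/\Z^d$ when the entries of $y_0$ are rationally independent. Weyl's proof rests on one identity. For the character $e_m(x)=\ee^{2\pi\ii m\cdot x}$,
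\[
e_m(x_0+ty_0)=e_m(x_0)\,\ee^{2\pi\ii t\,m\cdot y_0}\,,
\]
and the last factor has mean zero in $t$ unless $m=0$.

Boutet de Monvel and Sabri \cite{BS} found quantum versions of this theorem. The moving point becomes a state $\ee^{-\ii tH}\psi$, with $\psi$ a point mass or an approximation of one, and the time average of $|\ee^{-\ii tH}\psi|^2$ is shown to spread evenly. They prove this on $\Z^d$, on periodic graphs under a hypothesis on the Floquet eigenvalues, and on $\T^d$.

Our starting point is that Weyl's identity has a quantum form. Let $H$ be the adjacency matrix of a discrete torus, or $-\Delta$ on $\T^d$, and let $\chi$ be a character. Then $H$ commutes with $\overline\chi H\chi$, so
\begin{equation}\label{e:weyl}
\ee^{\ii tH}\chi\,\ee^{-\ii tH}=\chi\,\ee^{\ii tD}\,,\qquad D=\overline\chi H\chi-H\,.
\end{equation}
The operator $D$ can be handled in position space, where the initial state is simple. On the lattice only its kernel matters, and $D\psi=0$ is a two-step recursion. On the torus $D$ has order one, so $\ee^{\ii tD}$ is a translation up to a phase. On a crystal \eqref{e:weyl} is no longer available, but the recursion survives.

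In this way we recover all the equidistribution theorems of \cite{BS}, namely Theorems 1.1, 1.2, 1.6, 1.7, 1.9, 3.1 and 4.1 there. No result from the literature is used in the proofs. We do not revisit the counterexamples of \cite{BS}, such as the sphere.

\subsection*{Notation}
Scalar products are linear in the second variable, functions act as multiplication operators, and $X(u,v)=\langle\delta_u,X\delta_v\rangle$. If $H=\sum_\lambda\lambda P_\lambda$ is self-adjoint on a finite-dimensional space, we put
\begin{equation}\label{e:mean}
\cM(B)=\lim_{T\to\infty}\frac1T\int_0^T\ee^{\ii tH}B\,\ee^{-\ii tH}\,\dd t=\sum_\lambda P_\lambda BP_\lambda\,.
\end{equation}
Thus $\cM(B)$ commutes with $H$, and $\|\cM(B)\|\le\|B\|$.

The characters of $\Lambda_N=(\Z/N\Z)^d$ are $\chi_m(n)=\ee^{2\pi\ii m\cdot n/N}$. We expand a function on $\Lambda_N$ as $a=\sum_m\hat a(m)\chi_m$, and a function on $\T^d$ as $a=\sum_m\hat a(m)e_m$. In both cases $\langle a\rangle=\hat a(0)$ is the uniform average, and we set $\|a\|_W=\sum_m|\hat a(m)|$. On $\T^d$, the Cauchy--Schwarz inequality gives $\|a\|_W\le C_s\|a\|_{H^s}$ for $s>d/2$.

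\subsection{Case of graphs}
Let $A_N$ be the adjacency matrix of $\Lambda_N$, that is, $(A_N\psi)(n)=\sum_j[\psi(n+\fe_j)+\psi(n-\fe_j)]$, where $(\fe_j)$ is the standard basis. Following \cite{BS}, we consider two classes of observables:
\begin{enumerate}[(i)]
\item $a_N(n)=f(n/N)$, with $f\in H^s(\T^d)$ and $s>d/2$;
\item $a_N$ is the restriction to $\{0,\dots,N-1\}^d$ of a fixed function in $\ell^1(\Z^d)$.
\end{enumerate}

\begin{thm}\label{thm:zd}
For all functions $a,\phi,\psi$ on $\Lambda_N$,
\[
\Big|\lim_{T\to\infty}\frac1T\int_0^T\langle\ee^{-\ii tA_N}\phi,a\,\ee^{-\ii tA_N}\psi\rangle\,\dd t-\langle a\rangle\langle\phi,\psi\rangle\Big|\le\frac2N\,\|a\|_W\|\phi\|_1\|\psi\|_1\,.
\]
In classes \emph{(i)} and \emph{(ii)}, $\|a_N\|_W$ is bounded in $N$.
\end{thm}

Taking point masses, or finitely supported states, gives \cite[Thms.~1.1 and 1.2]{BS}. The order $1/N$ is optimal by \cite[Prp.~1.5]{BS}.

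For crystals we give the result in words here. The precise statements are Theorem~\ref{thm:per}, Proposition~\ref{prp:flo} and Example~\ref{exa:flo}.

\begin{thm}\label{thm:words}
Under the Floquet condition \eqref{e:flo}, the walk of a periodic Schr\"odinger operator equidistributes over the cells of the crystal, with explicit weights inside each cell. The condition holds, with rate $1/N$, for every periodic potential on every connected, locally finite Cayley graph of $\Z^d$. It also holds for the adjacency matrices of strips and of the honeycomb lattice.
\end{thm}

The square and triangular lattices are such Cayley graphs, so this contains \cite[Thm.~1.6]{BS}.

\subsection{Torus dynamics}
The Dirac mass at $y\in\T^d$ is regularized in \cite{BS} in momentum and in position:
\[
\delta_y^E=\frac1{\sqrt{N_E}}\sum_{4\pi^2|\ell|^2\le E}e_\ell(\cdot-y)\,,\qquad
\phi_y^\varepsilon=\frac{\mathbf 1_{\prod_j[y_j,y_j+\varepsilon_j]}}{\sqrt{\varepsilon_1\cdots\varepsilon_d}}\,.
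\]
Here $N_E$ is the number of terms in the sum and $0<\varepsilon_j<1$. Both are unit vectors. For $T>0$ put $c_T=1+\frac1{4\pi T}$ and
\[
\cE_T(\phi,\psi;a)=\frac1T\int_0^T\big|\langle\ee^{\ii t\Delta}\phi,a\,\ee^{\ii t\Delta}\psi\rangle-\langle a\rangle\langle\phi,\psi\rangle\big|\,\dd t\,.
\]

\begin{thm}\label{thm:tor}
Let $T>0$, $x,y\in\T^d$ and $\|a\|_W<\infty$.
\begin{enumerate}[\rm(1)]
\item For $E\ge16\pi^2$, we have $\cE_T(\delta_x^E,\delta_y^E;a)\le C_d\,c_T\|a\|_W\,E^{-1/2}\log^2E$. If $x\ne y$, then $\langle\delta_x^E,\delta_y^E\rangle\to0$ as $E\to\infty$.
\item We have $\cE_T(\phi_x^\varepsilon,\phi_y^\varepsilon;a)\le c_T\|a\|_W\max_j\varepsilon_j$. If $x\ne y$, then $\langle\phi_x^\varepsilon,\phi_y^\varepsilon\rangle=0$ for small $\varepsilon$.
\end{enumerate}
\end{thm}

So for both families and any $a\in H^s(\T^d)$, $s>d/2$, the averaged matrix element of $a$ tends to $\langle a\rangle$ if $x=y$ and to $0$ otherwise. Since trigonometric polynomials are dense in $C(\T^d)$, the averaged probability densities converge weakly to $\dd x$. In (1), the observable may depend on $E$, provided $\|a^E\|_{H^s}=O(E^r)$ with $r<\frac12$; see also Remark~\ref{rem:der}. This gives all parts of \cite[Thms.~1.7 and 1.9]{BS}. There the range is $r<\frac14$, and the absolute value is outside the time integral.

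\subsection{Earlier results and comparison}
The closest work is \cite{BS}, from which we keep the statements and the expansion of the observable in characters. The later note \cite{BKS} applies the crystal theorem to examples. Kumar and Sabri \cite{KS} prove a discrete-time analog by an argument which they describe as similar to that of \cite{BS}.

On $\Z^d$, the proof in \cite{BS} diagonalizes $A_N$ and counts coincidences between sums of cosines. We need neither the eigenvalues nor the eigenvectors.

For crystals, \cite{BS} starts from a phase space formula of McKenzie and Sabri \cite[Lem.~2.2]{MS}, who also introduced the Floquet condition. For periodic potentials on $\Z^d$, that condition is a theorem of Liu \cite{Liu24}, which relies on the irreducibility of the Bloch variety \cite{Liu22,FLM}; see also \cite[\S5.3]{MS}. We replace these inputs by Lemma~\ref{lem:cons} and Proposition~\ref{prp:flo}. The key observation is that the number of Floquet resonances is the dimension of a space of conserved quantities, and this dimension can be bounded in position space. We are not aware of an earlier proof along these lines, nor of the statement for all Cayley graphs and period lattices.

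On the torus, \cite{BS} separates resonant from nonresonant frequencies and estimates each part, once for each regularization. A second route, through the semiclassical measures of Maci\`a \cite{Mac}, is indicated in \cite[\S1.4]{BS}. Here a single overlap inequality, Lemma~\ref{lem:over}, treats both regularizations.

The tools themselves are classical. Time averaging is viewed as a projection onto the commutant in \cite{CGGZ}. Bounding the dimension of a solution space by the size of a set that determines the solutions is an old device for difference operators; see \cite{DS}. Galilean invariance is standard, and is used on the torus in \cite{BZ}, for example.

\section{Case of the integer lattice}\label{sec:zd}

\begin{proof}[Proof of Theorem~\ref{thm:zd}]
Let $\chi=\chi_m$ with $m\ne0$, and put $\omega_j=\chi(\fe_j)$. The self-adjoint operator $D=\overline\chi A_N\chi-A_N$ is given by
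\[
(D\psi)(n)=\sum_{j=1}^d\big[(\omega_j-1)\psi(n+\fe_j)+(\overline{\omega_j}-1)\psi(n-\fe_j)\big]\,.
\]
It is a combination of translations, so it commutes with $A_N$, and
\[
\ee^{\ii tA_N}\chi\,\ee^{-\ii tA_N}=\chi\,\ee^{\ii t(A_N+D)}\ee^{-\ii tA_N}=\chi\,\ee^{\ii tD}\,.
\]
Hence $\cM(\chi)=\chi P$, where $P$ is the orthogonal projection onto $\ker D$.

Choose $j$ with $\omega_j\ne1$. If $D\psi=0$ and $\psi$ vanishes on the layers $n_j=i-1$ and $n_j=i$, the equation forces $\psi$ to vanish on the layer $n_j=i+1$. So two layers determine $\psi$, and $\operatorname{tr}P\le2N^{d-1}$. As $P$ commutes with translations, its diagonal entries are equal, hence at most $2/N$. Therefore
\[
|\cM(\chi)(u,v)|=|\langle P\delta_u,P\delta_v\rangle|\le 2/N\,.
\]
The entries of $\cM(a)-\langle a\rangle I=\sum_{m\ne0}\hat a(m)\cM(\chi_m)$ are thus bounded by $\frac2N\|a\|_W$, which is the stated inequality.

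Finally, $f(\cdot/N)=\sum_{k\in\Z^d}\hat f(k)\chi_k$ gives $\|a_N\|_W\le\|f\|_W$ in class (i), and $\|\delta_n\|_W=1$ gives $\|a_N\|_W\le\|a_N\|_1$ in class (ii).
\end{proof}

\section{Periodic graphs}\label{sec:per}

Let $\Gamma$ be a locally finite $\Z^d$-periodic graph with $\nu$ vertices per cell, and let $Q$ be a real periodic potential. We write $(n,q)$ for the $q$-th vertex of the cell $n$. Imposing periodic conditions on a box of $N^d$ cells turns $\mathcal A_\Gamma+Q$ into a self-adjoint operator $H_N$ on $\Gamma_N=\Lambda_N\times\{1,\dots,\nu\}$. It commutes with the translations $(\tau_n\psi)(k,q)=\psi(k+n,q)$.

The joint eigenspaces of the translations are $\chi_r\otimes\C^\nu$, $r\in\Lambda_N$. On such a space $\tau_n$ acts as $\chi_r(n)$, and $H_N$ acts as a Hermitian $\nu\times\nu$ matrix, the Floquet matrix $H(\frac rN)$. Denote its eigenvalues, with multiplicity, by $E_s(\frac rN)$, and its spectral projections by $P_E(\frac rN)$. Diagonalizing each Floquet matrix gives an orthonormal basis of joint eigenvectors of $H_N$ and the $\tau_n$,
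\[
\varphi_{r,s}=N^{-d/2}\chi_r\otimes f_{r,s}\,,\qquad|\varphi_{r,s}(v)|\le N^{-d/2}\,.
\]
Let $\cR_m=\{(r,s,w):E_s(\frac{r+m}N)=E_w(\frac rN)\}$. The Floquet condition of \cite{MS,BS} is
\begin{equation}\label{e:flo}
\epsilon_N:=\max_{m\in\Lambda_N\setminus\{0\}}\frac{\#\cR_m}{N^d}\longrightarrow0\,.
\end{equation}
For an observable $a$ on $\Gamma_N$, put $a_q=a(\cdot,q)$ and $\|a\|_W=\sum_q\|a_q\|_W$. We decompose a state as $\psi=N^{-d/2}\sum_r\chi_r\otimes\psi_r$, with $\psi_r\in\C^\nu$.

\begin{thm}\label{thm:per}
For all functions $a,\psi$ on $\Gamma_N$,
\[
\Big|\lim_{T\to\infty}\frac1T\int_0^T\langle\ee^{-\ii tH_N}\psi,a\,\ee^{-\ii tH_N}\psi\rangle\,\dd t-\langle a\rangle_\psi\Big|\le\epsilon_N\|a\|_W\|\psi\|_1^2\,,
\]
where $\langle a\rangle_\psi=\sum_q\langle a_q\rangle\sum_r\sum_E\big|\big(P_E(\tfrac rN)\psi_r\big)(q)\big|^2$.
\end{thm}

If each $a_q$ is in class (i) or (ii), then $\|a\|_W$ is bounded. For the point mass at $(n,p)$ we have $\psi_r=N^{-d/2}\overline{\chi_r(n)}\,\delta_p$, so
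\[
\langle a\rangle_\psi=\frac1{N^d}\sum_{r\in\Lambda_N}\sum_{q=1}^\nu\langle a_q\rangle\sum_E\big|P_E(\tfrac rN)(p,q)\big|^2\,.
\]
Under \eqref{e:flo}, this is \cite[Thm.~3.1]{BS}.

The proof uses the space of \emph{conserved quantities of momentum $m$},
\[
\cC_m=\{X:\ H_NX=XH_N\ \text{ and }\ \tau_nX=\chi_m(n)X\tau_n\ \text{ for all }n\}\,.
\]

\begin{lem}\label{lem:cons}
We have $\dim\cC_m=\#\cR_m$, and $|X(u,v)|\le\|X\|\,\#\cR_m/N^d$ for $X\in\cC_m$.
\end{lem}

\begin{proof}
In the basis $(\varphi_{r,s})$, the operators $H_N$ and $\tau_n$ are diagonal. So $X\in\cC_m$ if and only if $\langle\varphi_{r',s},X\varphi_{r,w}\rangle$ vanishes except when $r'=r+m$ and $(r,s,w)\in\cR_m$. This gives the dimension. It also writes $X(u,v)$ as a sum of $\#\cR_m$ terms $\langle\varphi_{r+m,s},X\varphi_{r,w}\rangle\,\varphi_{r+m,s}(u)\overline{\varphi_{r,w}(v)}$, each of modulus at most $\|X\|N^{-d}$.
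\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:per}]
Write $a=\sum_{m,q}\hat a_q(m)B_{m,q}$, with $B_{m,q}=\chi_m\otimes\mathbf 1_{\{q\}}$. The relation $\tau_nB_{m,q}=\chi_m(n)B_{m,q}\tau_n$ is preserved by time averaging, so $\cM(B_{m,q})\in\cC_m$. This operator has norm at most $1$, so for $m\ne0$ its entries are bounded by $\epsilon_N$. These terms contribute at most $\epsilon_N\|a\|_W\|\psi\|_1^2$ to $\langle\psi,\cM(a)\psi\rangle$.

For $m=0$, both $B_{0,q}$ and $H_N$ preserve $\chi_r\otimes\C^\nu$. By \eqref{e:mean}, $\cM(B_{0,q})$ acts there as $\sum_EP_E(\frac rN)\mathbf 1_{\{q\}}P_E(\frac rN)$. These terms contribute exactly $\langle a\rangle_\psi$.
\end{proof}

We now verify \eqref{e:flo}, by running the recursion of Section~\ref{sec:zd} on $\cC_m$.

\begin{prp}\label{prp:flo}
Let $S=-S$ be a finite subset of $\Z^d\setminus\{0\}$ which generates $\Z^d$, and let $\Gamma$ be the graph joining each $v\in\Z^d$ to $v+s$, $s\in S$. Let $Q$ be periodic under a subgroup $L\subset\Z^d$ of finite index $\nu$. Then $\epsilon_N\le C_S\nu^2/N$.
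\end{prp}

\begin{proof}
Here $\Gamma_N$ is the group $G=\Z^d/NL$, and $\Lambda_N$ is identified with its subgroup $L/NL$. Let $m\ne0$ and $X\in\cC_m$, so that $X(u+l,v+l)=\chi_m(l)X(u,v)$ for $l\in L/NL$. The Fourier expansion of $v\mapsto X(v+g,v)$ therefore has the form
\[
X(v+g,v)=\sum_\eta\eta(v)\,x_\eta(g)\,,
\]
where $\eta$ runs over the $\nu$ characters of $G$ that extend $\chi_m$. None of them is trivial. The entry $(v+g,v)$ of the equation $H_NX=XH_N$ reads
\[
\sum_\eta\eta(v)\sum_{s\in S}\big(1-\overline{\eta(s)}\big)x_\eta(g+s)=\big(Q(v)-Q(v+g)\big)X(v+g,v)\,.
\]
If all the $x_\eta$ vanish at $g$, the right side is zero for every $v$. The potential then drops out, and
\begin{equation}\label{e:rec}
\sum_{s\in S}\big(1-\overline{\eta(s)}\big)x_\eta(g+s)=0\qquad\text{for each }\eta\,.
\end{equation}

Take $h(g)=g_1+bg_2+\dots+b^{d-1}g_d$, with the integer $b$ so large that $h$ is injective on $S$, and let $\kappa=\max_Sh$. The layers $G_i=\{g\in G:h(g)\equiv i\bmod N\}$ are well defined, and each has $\nu N^{d-1}$ points. The set $\{s\in S:\eta(s)\ne1\}$ is symmetric, and it is nonempty because $S$ generates. Let $s_\eta$ maximize $h$ on it, so that $1\le h(s_\eta)\le\kappa$.

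Suppose all the $x_\eta$ vanish on $G_{i-2\kappa},\dots,G_{i-1}$, and let $g'\in G_i$. The point $g=g'-s_\eta$ lies in one of these layers, so \eqref{e:rec} applies. For $s\ne s_\eta$ with $\eta(s)\ne1$, the point $g+s$ also lies in one of them, since $-2\kappa\le h(s)-h(s_\eta)\le-1$. Only the term $s=s_\eta$ remains, and it gives $x_\eta(g')=0$.

By induction, $X$ is determined by the values of the $\nu$ functions $x_\eta$ on $2\kappa$ layers. Hence $\#\cR_m=\dim\cC_m\le2\kappa\nu^2N^{d-1}$.
\end{proof}

\begin{exa}\label{exa:flo}
The following cases, which were first checked in \cite{MS}, complete the proof of Theorem~\ref{thm:words}.

On the honeycomb lattice, $E_\pm(\theta)=\pm|1+\ee^{2\pi\ii\theta_1}+\ee^{2\pi\ii\theta_2}|$. The function $E_\pm^2-3$ is the Floquet eigenvalue of the triangular lattice $S=\{\pm\fe_1,\pm\fe_2,\pm(\fe_1-\fe_2)\}$. So $\#\cR_m$ is at most four times its value for that lattice, and $\epsilon_N=O(1/N)$.

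On a strip, or any Cartesian product of $\Z$ with a finite graph, $E_s(\theta)=2\cos2\pi\theta+\mu_s$ for some constants $\mu_s$. For $m\ne0$, the equation $E_s(\frac{r+m}N)=E_w(\frac rN)$ is a nontrivial quadratic equation in $\ee^{2\pi\ii r/N}$. So $\epsilon_N\le2\nu^2/N$.
\end{exa}

\section{Continuous case}\label{sec:tor}

\subsection{An overlap inequality}
On the torus, \eqref{e:weyl} is the Galilean identity
\begin{equation}\label{e:gal}
(\ee^{-\ii t\Delta}e_m\ee^{\ii t\Delta}\psi)(x)=\ee^{4\pi^2\ii t|m|^2}e_m(x)\,\psi(x+4\pi tm)\,.
\end{equation}
Indeed, for $\psi=e_\ell$ both sides equal $\ee^{4\pi^2\ii t(|m|^2+2\ell\cdot m)}e_{\ell+m}(x)$.

For $\psi\in L^2(\T^d)$ and $u\in\T$, let $\rho_j\psi(u)$ be the $L^2$ norm of $\psi$ on the slice $x_j=u$. For $d=1$ this is just $|\psi(u)|$. We measure the spread of $\psi$ by
\[
w(\psi)=\max_j\int_\T\rho_j\psi(u)\,\dd u\,.
\]

\begin{lem}\label{lem:over}
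For all $\phi,\psi\in L^2(\T^d)$, we have $\cE_T(\phi,\psi;a)\le c_T\|a\|_W\,w(\phi)\,w(\psi)$.
\end{lem}

\begin{proof}
By the triangle inequality, it suffices to treat $a=e_m$ with $m\ne0$. Choose $j$ with $m_j\ne0$. By \eqref{e:gal} and the Cauchy--Schwarz inequality on each slice,
\[
|\langle\ee^{\ii t\Delta}\phi,e_m\ee^{\ii t\Delta}\psi\rangle|\le\int_{\T^d}|\phi(x)|\,|\psi(x+4\pi tm)|\,\dd x\le F(4\pi tm_j)\,,
\]
where $F(z)=\int_\T\rho_j\phi(u)\,\rho_j\psi(u+z)\,\dd u$. This function is nonnegative and $1$-periodic, and $\int_0^1F\le w(\phi)w(\psi)$ by Fubini's theorem. As $t$ runs over $[0,T]$, the point $4\pi tm_j$ sweeps an interval of length $\lambda\ge4\pi T$, which is covered by at most $\lambda+1$ periods. The mean of $F$ on this interval is therefore at most $c_T\int_0^1F$.
\end{proof}

\subsection{The two regularizations}

\begin{proof}[Proof of Theorem~\ref{thm:tor}]
For (2), we have $\rho_j\phi_y^\varepsilon=\varepsilon_j^{-1/2}\mathbf 1_{[y_j,y_j+\varepsilon_j]}$, so $w(\phi_y^\varepsilon)^2=\max_j\varepsilon_j$ and Lemma~\ref{lem:over} applies. Small boxes at distinct points are disjoint.

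For (1), let $R=\sqrt E/2\pi\ge2$, and let $C$ denote constants depending only on $d$. The set $\{\ell\in\Z^d:|\ell|\le R\}$ has $N_E\ge R^d/C$ points. It splits into at most $(3R)^{d-1}$ segments parallel to the $j$-th axis. On each segment, the geometric sum $\sum\ee^{2\pi\ii\ell_ju}$ has modulus at most $K(u)=\min\{3R,|\sin\pi u|^{-1}\}$. Parseval's identity on each slice, and the formula $\langle\delta_x^E,\delta_y^E\rangle=N_E^{-1}\sum_{|\ell|\le R}e_\ell(x-y)$, now give
\begin{equation}\label{e:dir}
\rho_j\delta_y^E(u)^2\le\frac CR\,K(u-y_j)^2\,,\qquad|\langle\delta_x^E,\delta_y^E\rangle|\le\frac CR\,K(x_j-y_j)\,.
\end{equation}
Since $\int_\T K\le C\log R$, the first bound yields $w(\delta_y^E)\le CR^{-1/2}\log R$, and we apply Lemma~\ref{lem:over}. The second bound tends to zero when $x_j\ne y_j$.
\end{proof}

\begin{rem}\label{rem:der}
The hypothesis in \cite[Thm.~1.7(3)]{BS} is that the derivatives of $a^E$ of order at most $s$ are $O(E^r)$, with $r<\frac14$. We cover it even if $s$ is not an integer and only integer orders are meant. Indeed, $\lfloor s\rfloor\ge\frac{d-1}2$, and only the modes $|m|\le2R$ of $a^E$ contribute to $\cE_T(\delta_x^E,\delta_y^E;a^E)$. By Cauchy--Schwarz, $\sum_{|m|\le2R}|\widehat{a^E}(m)|\le CR^{1/2}\|a^E\|_{H^{(d-1)/2}}$. The error is thus $O(E^{r-1/4}\log^2E)$.
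\end{rem}

\begin{rem}
The time average cannot be dropped altogether \cite[Lem.~1.8]{BS}, and \eqref{e:gal} identifies the bad times. Let $\psi$ run through unit vectors with $|\psi|^2\,\dd x\to\delta_y$ weakly, such as either family above. Then $|\ee^{\ii t\Delta}\psi|^2\,\dd x\to\dd x$ if and only if $4\pi t$ is irrational. If it is, and $m\ne0$, choose a neighborhood $U$ of $y$ disjoint from $U+4\pi tm$. Then $|\langle\ee^{\ii t\Delta}\psi,e_m\ee^{\ii t\Delta}\psi\rangle|\le2\|\psi\|_{L^2(U^c)}\to0$. If it is not, choose $m\ne0$ with $4\pi tm\in\Z^d$. The same modulus then equals $|\langle\psi,e_m\psi\rangle|\to1$. This is a form of the Talbot effect; see \cite{TV} for this dichotomy for wave packets on the circle.
\end{rem}

\subsection{Generalizations}
The wider classes of states in \cite[\S\S4.2--4.3]{BS} are defined through their Fourier coefficients. To cover them, write $\ell=(\ell_j,\ell')$ and use in the proof of Lemma~\ref{lem:over} the function
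\[
F(z)=\sum_{\ell'}\Big|\sum_{\ell_j}\overline{\hat\phi(\ell+m)}\,\hat\psi(\ell)\,\ee^{2\pi\ii\ell_jz}\Big|\,.
\]
By \eqref{e:gal}, $F(4\pi tm_j)$ again bounds the matrix element of $e_m$. By Parseval's identity in $z$, the mean of the term $\ell'$ is at most $\sup_{\ell_j}|\hat\psi(\ell)|\,(\sum_{\ell_j}|\hat\phi(\ell+m)|^2)^{1/2}$. Cauchy--Schwarz in $\ell'$ then gives
\[
\cE_T(\phi,\psi;a)\le c_T\|a\|_W\|\phi\|\,\widetilde w(\psi)\,,\qquad\widetilde w(\psi)^2=\max_j\sum_{\ell'}\sup_{\ell_j}|\hat\psi(\ell)|^2\,.
\]
For a tensor product of unit vectors $\psi_j$, we have $\widetilde w(\psi)=\max_j\sup_k|\hat\psi_j(k)|$. This proves \cite[Thm.~4.1]{BS}. For the energy cutoffs of \cite[\S4.2]{BS}, the coefficients $\hat\psi(\ell)$ are $O(R^{-d/2})$ and supported in $|\ell|\le R$, so $\widetilde w(\psi)=O(E^{-1/4})$.

Finally, a rectangular torus with sides $b_j$ rescales to $\T^d$ with the Laplacian $\sum_jb_j^{-2}\partial_j^2$. The translation in \eqref{e:gal} becomes $4\pi t(m_j/b_j^2)_j$, and the ball of frequencies becomes an ellipsoid. The proofs are unchanged, with $c_T=1+\max_jb_j^2/(4\pi T)$ and constants depending on the $b_j$.

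\end{document}
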